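\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\toba}{\mathfrak B}
\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\s}{\mathbb S}
\newcommand{\am}{\mathbb A_m}
\newcommand{\sm}{\mathbb S_m}
\newcommand{\Oc}{\mathcal O}
\newcommand{\yd}[1]{{}^{\ku #1}_{\ku #1}\mathcal{YD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[The alternating groups collapse]
{The alternating groups collapse:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 17B37}

\begin{abstract}
Andruskiewitsch, Fantino, Gra\~na and Vendramin proved that every
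non-zero complex Yetter-Drinfeld module over $\am$, $m\ge5$, has an
infinite-dimensional Nichols algebra. We give a short proof that
starts from the definition of a Nichols algebra and rests on one lemma
about braided commutators of degree two. It uses no Weyl groupoids, no
classification theorems and no computer calculations. The same method
gives their theorem on the symmetric groups.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
We work over $\ku$. Let $G$ be a finite group. The Lifting Method of
Andruskiewitsch and Schneider \cite{AS} attaches a Yetter-Drinfeld
module $V\in\yd G$ to each pointed Hopf algebra $\mathcal H$ with group
of group-likes $G$. This module is zero only if $\mathcal H=\ku G$, and
its Nichols algebra $\toba(V)$ embeds in the graded algebra associated
with the coradical filtration of $\mathcal H$. One says that $G$
\emph{collapses} when $\ku G$ is the only such $\mathcal H$ of finite
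dimension. All non-abelian finite simple groups are conjectured to
collapse; see \cite{AC} for the present state of the problem.

The purpose of this paper is to give an elementary proof of the
following result of Andruskiewitsch, Fantino, Gra\~na and Vendramin.

\begin{theorem}\label{th:am} \cite[Ths. 1.2, 1.3]{AFGV}
Let $m\ge5$. Then $\dim\toba(V)=\infty$ for every non-zero
$V\in\yd{\am}$. Consequently, a finite-dimensional pointed Hopf algebra
with group of group-likes $\am$ is isomorphic to $\ku\am$.
\end{theorem}

The second assertion follows from the first by the facts just recalled.
With one more page we also obtain the companion result.

\begin{theorem}\label{th:sm} \cite[Th. 1.1]{AFGV}
Let $m\ge5$, let $\Oc$ be the conjugacy class of $\sigma\in\sm$, and let
$\rho$ be an irreducible representation of $C_{\sm}(\sigma)$. If
$\dim\toba(\Oc,\rho)<\infty$, then $\deg\rho=1$, $\rho(\sigma)=-1$, and
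$\sigma$ is a transposition, or has type $(2,3)$ in $\s_5$, or has type
$(2^3)$ in $\s_6$.
\end{theorem}

The three centralizers are $\s_{m-2}\times\s_2$, $\Z/6$ and
$\s_2\wr\s_3$. They have two, one and two such characters respectively,
and these are exactly the ones listed in \cite{AFGV}. The cases with
$m\ge6$ have recently been excluded by other methods \cite{AAHLRV}.

\subsection{}
The proof of Theorem \ref{th:am} in \cite{AFGV} has two parts. Most
conjugacy classes are shown to be \emph{of type D}, by an analysis in
ten steps with two tables. They are then discarded by a theorem of
Heckenberger and Schneider \cite[Th. 8.6]{HS}, which depends on the Weyl
groupoid of a semisimple Yetter-Drinfeld module \cite{AHS}. The other
classes contain braided subspaces of diagonal type, to which
Heckenberger's classification results \cite{H2,H3} are applied, partly
through \cite{AZ,AF}. The later criteria of types C, F and $\Omega$ also
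depend on Weyl groupoids and on the classifications derived from them;
see \cite{AC,AHV}. We know of no earlier proof that avoids this theory.

\subsection{}
We use instead a single observation, Lemma \ref{lem:contraction}: if
$\toba(U\oplus W\oplus Z)$ has finite dimension, then so has
$\toba([U,W]\oplus Z)$, where $[U,W]$ is the space of braided
commutators. The idea is not new. It is a very simple instance of the
method of subquotients, developed for diagonal braidings in
\cite{H1,AAH,AGI} and for Yetter-Drinfeld modules in \cite{GH}. Our
contribution is to show that this instance is enough.

Applied to two lines, the lemma says that a real element $t$ must act by
$-1$ in degree $t$, a fact due to Andruskiewitsch and Zhang \cite{AZ}.
The main point is to apply this fact a second time, to $[U,W]$. This
proves in a few lines the case of \cite[Th. 8.6]{HS} in which the two
elements and their product are real. One construction then produces
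such a product for every even permutation with a cycle of even length
at least $4$. The other permutations are treated with the diagonal
subspaces of \cite{AF,AFGV}, whose Nichols algebras we show to be
infinite-dimensional by the same lemma.

We do not reprove \cite[Th. 4.1]{AFGV}, on racks of type D and arbitrary
cocycles; Theorems \ref{th:am} and \ref{th:sm} no longer need it.

Section \ref{sec:prel} lists everything that we assume about Nichols
algebras. Section \ref{sec:tech} contains the lemma and its
consequences for arbitrary finite groups. The theorems are proved in
Section \ref{sec:perm}.

\section{Preliminaries}\label{sec:prel}

\subsection{Yetter-Drinfeld modules}
All groups are finite. An element of a group $G$ is \emph{real in $G$}
if it is conjugate in $G$ to its inverse. An object of $\yd G$ is a
$G$-module $V=\bigoplus_{g\in G}V_g$ with $hV_g=V_{hgh^{-1}}$. Its
support is $\supp V=\{g:V_g\ne0\}$. The braiding is
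\[
c(v\otimes w)=gw\otimes v,\qquad v\in V_g .
\]
If $H$ is a subgroup of $G$, an \emph{$H$-subobject} of $V$ is a graded
$H$-stable subspace of $\bigoplus_{h\in H}V_h$; it is an object of
$\yd H$. The irreducible object $M(\Oc,\rho)$ is supported on the class
$\Oc$ of $\sigma$, and $C_G(\sigma)$ acts by $\rho$ on its component of
degree $\sigma$.

\subsection{Nichols algebras}
A \emph{pre-Nichols algebra} of $V$ is a graded bialgebra
$A=\bigoplus_{n\ge0}A^n$ in $\yd G$ with $A^0=\ku$, generated as an
algebra by $A^1=V$. Thus $V$ consists of primitive elements, and
$\Delta$ is multiplicative for the product
$(a\otimes b)(a'\otimes b')=a\,(ga')\otimes bb'$, $b\in A_g$. If $\mu$
denotes the multiplication of $A$, it follows that
\begin{equation}\label{eq:delta}
\Delta(\mu\eta)=\mu\eta\otimes1+(1+c)\eta+1\otimes\mu\eta,
\qquad \eta\in V\otimes V .
\end{equation}
The Nichols algebra $\toba(V)$ is the pre-Nichols algebra whose space of
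primitive elements is exactly $V$. We write $\toba(\Oc,\rho)$ for
$\toba(M(\Oc,\rho))$. We use three standard consequences of the
definition; see \cite[\S2]{AS}.
\begin{itemize}
\item Every pre-Nichols algebra of $V$ maps onto $\toba(V)$.
\item If $W$ is an $H$-subobject of $V$, then $\toba(W)$ embeds in
$\toba(V)$. This will be used without mention.
\item A decomposition of $V$ into $k$ summands in $\yd G$ induces an
$\N_0^k$-grading of the bialgebra $\toba(V)$, because rescaling the
summands gives automorphisms of $\toba(V)$.
\end{itemize}

\begin{lema}\label{lem:trivial}
Let $A$ be a pre-Nichols algebra and let $0\ne x\in A^d$ be primitive,
with $c(x\otimes x)=x\otimes x$. Then $\dim A=\infty$.
\end{lema}

\begin{proof}
We have $\Delta(x^n)=\sum_i\binom ni x^i\otimes x^{n-i}$. By induction,
the term $n\,x\otimes x^{n-1}$ shows that $x^n\ne0$ for all $n$.
\end{proof}

\section{Techniques}\label{sec:tech}

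\subsection{The technique of braided commutators}
Let $V=U\oplus W\oplus Z$ in $\yd G$. For $\xi\in U\otimes W$ set
$[\xi]=\mu(\xi-c\xi)\in\toba(V)$, and let $[U,W]$ be the space of these
elements. By \eqref{eq:delta},
\begin{equation}\label{eq:bracket}
\Delta[\xi]=[\xi]\otimes1+(1-c^2)\xi+1\otimes[\xi].
\end{equation}
Since $\toba(V)$ has no non-zero primitive elements of degree two,
$[\xi]=0$ if and only if $(1-c^2)\xi=0$. Hence, in $\yd G$,
\begin{equation}\label{eq:image}
[U,W]\simeq(1-c^2)(U\otimes W)\subseteq U\otimes W .
\end{equation}

\begin{lema}\label{lem:contraction}
The subalgebra $A$ of $\toba(V)$ generated by $P=[U,W]\oplus Z$ is a
pre-Nichols algebra of $P$, for a suitable coproduct $\Delta'$. In
particular, if $U\ne0$ and $\dim\toba(V)<\infty$, then
$\dim\toba(P)<\dim\toba(V)$.
\end{lema}

\begin{proof}
Grade $B=\toba(V)=\bigoplus_{k\in\Z}B(k)$ by giving $U$, $W$, $Z$ the
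weights $1$, $-1$, $0$. Then $C=\bigoplus_{k\ge0}B(k)\otimes B$ is a
subalgebra of $B\otimes B$, and the projection
$p:C\to B(0)\otimes B$ is an algebra map in $\yd G$. By
\eqref{eq:bracket}, $\Delta(P)\subseteq C$, and so
$\Delta(A)\subseteq C$. The algebra map $\Delta'=p\Delta|_A$ satisfies
$\Delta'(x)=x\otimes1+1\otimes x$ for $x\in P$. As $P$ generates $A$,
this map takes values in $A\otimes A$ and is coassociative and counital.
Giving $U$, $W$, $Z$ the degrees $1$, $0$, $1$, we get a grading of $A$
with $A^0=\ku$ and $A^1=P$. This proves the first claim. Finally, $A$
maps onto $\toba(P)$, and $A\subseteq B(0)\ne B$ if $U\neq0$.
\end{proof}

\subsection{Real elements}
The next lemma is \cite[Lemma 2.2]{AZ}, where it is deduced from the
classification in Cartan type.

\begin{lema}\label{lem:real}
Let $V\in\yd G$ with $\dim\toba(V)<\infty$. If $t$ is real in $G$, then
$t$ acts on $V_t$ by $-1$.
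\end{lema}

\begin{proof}
The action of $t$ is diagonalizable. Let $0\ne x\in V_t$ with $tx=qx$.
By Lemma \ref{lem:trivial}, $q\ne1$. Suppose that $q^2\ne1$, so that
$t\ne t^{-1}$. Choose $g$ with $gtg^{-1}=t^{-1}$ and set
$y=gx\in V_{t^{-1}}$; then $ty=q^{-1}y$. The lines $\ku x$ and $\ku y$
are $\langle t\rangle$-subobjects, and
$c^2(x\otimes y)=q^{-2}x\otimes y$. By \eqref{eq:image},
$[\ku x,\ku y]$ is a line of degree $e$, so its braiding is trivial.
Its Nichols algebra is infinite-dimensional by Lemma \ref{lem:trivial},
contrary to Lemma \ref{lem:contraction}.
\end{proof}

Here is our substitute for \cite[Th. 8.6]{HS}.

\begin{prop}\label{prop:product}
Let $V\in\yd G$ and let $H$ be a subgroup of $G$. Let
$r,s\in H\cap\supp V$ be real in $G$. Assume that $t=rs$ is real in $H$
and that $t^2$ does not commute with $r$. Then $\dim\toba(V)=\infty$,
provided that
\begin{itemize}
\item[(a)] $r$ and $s$ are not conjugate in $H$; or, more generally,
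\item[(b)] $V$ has $H$-subobjects $U$, $W$ with $U\cap W=0$, $U_r\ne0$
and $W_s\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
Condition (a) implies (b): take the sums of the components of $V$ over
the two $H$-classes. Assume (b), and suppose that
$\dim\toba(V)<\infty$. Let $\xi=u\otimes w\ne0$ with $u\in U_r$,
$w\in W_s$. By Lemma \ref{lem:real}, $ru=-u$ and $sw=-w$, so
\[
c^2\xi=rsr^{-1}u\otimes rw=tu\otimes tw=t\xi .
\]
Thus $(1-t)\xi$ is an element of degree $t$ in $(1-c^2)(U\otimes W)$.
This object of $\yd H$ has a finite-dimensional Nichols algebra, by
\eqref{eq:image} and Lemma \ref{lem:contraction}. Applying Lemma
\ref{lem:real} to it, we get $(1+t)(1-t)\xi=0$, that is, $t^2\xi=\xi$.
Comparing the degrees of the first tensor factors gives
$t^2rt^{-2}=r$, a contradiction.
\end{proof}

\subsection{Two braidings of diagonal type}
Both of the following lemmas are known consequences of \cite{H2};
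compare \cite{AF}. We derive them from Lemma \ref{lem:contraction}.

\begin{lema}\label{lem:triangle}
Let $V=\ku x_1\oplus\ku x_2\oplus\ku x_3$ be a sum of one-dimensional
Yetter-Drinfeld modules, with
$c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$. If $q_{ii}=-1$ and
$q_{ij}q_{ji}=-1$ for all $i\ne j$, then $\dim\toba(V)=\infty$.
\end{lema}

\begin{proof}
Let $y=x_1x_2-q_{12}x_2x_1$ and $z=yx_3-q_{13}q_{23}x_3y$. By Lemma
\ref{lem:contraction}, $y$ and $x_3$ generate a pre-Nichols algebra
$(A,\Delta')$ inside $\toba(V)$. Since $c^2(y\otimes x_3)=y\otimes x_3$,
formula \eqref{eq:delta} for $A$ shows that $z$ is primitive for
$\Delta'$. The braiding acts on $z\otimes z$ by
$\prod_{i,j}q_{ij}=(-1)^6=1$. By Lemma \ref{lem:trivial}, it remains to
see that $z\ne0$.

In $\toba(V)$ we have $\Delta(y)=y\otimes1+2x_1\otimes x_2+1\otimes y$.
Hence the component of $\Delta(z)$ in $\ku x_1\otimes\toba(V)$ is
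\[
2x_1\otimes(x_2x_3-q_{13}q_{23}q_{31}\,x_3x_2)=2x_1\otimes\mu\eta,
\qquad \eta=(1+c)(x_2\otimes x_3).
\]
Now $(1+c)\eta=2c(x_2\otimes x_3)\ne0$, so $\mu\eta\ne0$ by
\eqref{eq:delta}.
\end{proof}

\begin{lema}\label{lem:odd}
Let $V\in\yd G$ and let $\sigma\in\supp V$ have odd order $N>3$. If
$\sigma$ is conjugate to $\sigma^j$ for $j=2$ or $j=-2$, then
$\dim\toba(V)=\infty$.
\end{lema}

\begin{proof}
Let $0\ne x\in V_\sigma$ with $\sigma x=qx$, and let $d$ be the order of
$q$, a divisor of $N$. For $a,b\in\Z/N$, let $\ku_{a,b}$ be the
one-dimensional Yetter-Drinfeld module over $\langle\sigma\rangle$ of
degree $\sigma^a$ on which $\sigma$ acts by $q^b$. Then $c^2$ acts by
$q^{ab'+a'b}$ on $\ku_{a,b}\otimes\ku_{a',b'}\simeq\ku_{a+a',b+b'}$.
Call a non-empty list of pairs $(a_i,b_i)$ \emph{admissible} if
$\toba(\bigoplus_i\ku_{a_i,b_i})$ has finite dimension. Lemmas
\ref{lem:trivial} and \ref{lem:contraction} give two rules for an
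admissible list.
\begin{itemize}
\item[(i)] Every entry $(a,b)$ satisfies $ab\not\equiv0\pmod d$.
\item[(ii)] If two entries satisfy $ab'+a'b\not\equiv0\pmod d$, then
replacing them by their sum gives an admissible list.
\end{itemize}

Suppose that $\dim\toba(V)<\infty$. Let $L$ be the subgroup of
$(\Z/N)^\times$ generated by $j$. For $k\in L$ choose $g_k\in G$ with
$g_k\sigma g_k^{-1}=\sigma^k$; then $\ku g_kx\simeq\ku_{k,k^{-1}}$.
Therefore the list $(k,k^{-1})_{k\in L}$ is admissible. Its sum is
$(S,S)$, where $S=\sum_{k\in L}k$ satisfies $(j-1)S=0$.

\emph{Assume that $j=2$ or $3\nmid d$.} Then $S\equiv0\pmod d$. Apply
(ii) as long as possible; this does not change the sum of the list. In
the resulting list,
\[
2a_1b_1\equiv\sum_i(a_1b_i+a_ib_1)=(a_1+b_1)S\equiv0\pmod d .
\]
As $d$ is odd, this contradicts (i).

\emph{Assume that $j=-2$ and $3\mid d$.} Then all entries are congruent
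to $(1,1)$ modulo $3$. If $N=9$, then $L=\{1,4,7\}$, and two
applications of (ii) leave the single entry $(3,3)$, against (i).
Otherwise $N\nmid9$, so $1,-2,4,-8$ are distinct in $L$. Thus there are
admissible lists of four entries, all congruent modulo $3$ to the same
pair $\pm(1,1)$. Choose one whose Nichols algebra has the least
dimension. Let $U$ be the sum of its first two lines and $W$ the sum of
the other two. Since $ab'+a'b\equiv2\pmod3$ for any two entries,
$[U,W]\simeq U\otimes W$. This is again a list of four entries, all
congruent to the same pair $\mp(1,1)$. By Lemma \ref{lem:contraction}
its Nichols algebra has smaller dimension, a contradiction.
\end{proof}

\section{Nichols algebras over $\am$ and $\sm$}\label{sec:perm}

\subsection{Notation}
Permutations are composed from right to left, and fixed points count as
cycles. We write $\sigma=\sigma_e\sigma_o$, where $\sigma_e$ collects
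the cycles of even length of $\sigma$ and $\sigma_o$ those of odd
length. If $\sigma\in\am$ commutes with an odd permutation, then its
classes in $\am$ and $\sm$ coincide, and so $\sigma$ is real in $\am$.
This is the case whenever $\sigma_e\ne e$.

Distribute the points of each cycle of even length alternately between
two sets $X$ and $Y$, so that $\sigma$ interchanges $X$ and $Y$. Set
\[
n=|X|,\qquad \pi=\sigma^2|_X\in\s_X .
\]
The cycles of $\sigma$ on $X\cup Y$ correspond to those of $\pi$ and are
twice as long. We regard $\s_X$ and $\s_Y$ as subgroups of $\sm$.

\subsection{Cycles of even length}
The subgroup in the next proof is modelled on the one used for a single
cycle in \cite[proof of Th. 4.1, Step 2]{AFGV}. Case (c) is needed only
for $\sm$.

\begin{lema}\label{lem:even}
Let $G=\am$ or $\sm$, let $V\in\yd G$ and let $\sigma\in\supp V$. Then
$\dim\toba(V)=\infty$ in each of the following cases:
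\begin{itemize}
\item[(a)] $\pi$ is odd and $n\ge3$;
\item[(b)] $\pi$ is even, $\pi\ne e$ and $n\ge4$;
\item[(c)] $\pi=e$ and $n\ge5$.
\end{itemize}
\end{lema}

\begin{proof}
We first choose $a,b\in\s_X$, each conjugate to its inverse by a
transposition of $X$, such that
\begin{equation}\label{eq:ab}
ab\pi^{-1}\text{ has the type of }\pi,\qquad
\sgn a=\sgn b=-\sgn\pi,\qquad a^2\ne b^2 .
\end{equation}
In case (a), let $a=b^{-1}$ be a $3$-cycle. In case (c), let $a=b^{-1}$
be the product of a $3$-cycle and a disjoint transposition. In case (b),
take a transposition $\tau\in\s_X$ that does not commute with $\pi$.
Then $\tau\pi^{-1}\tau\pi$ is a $3$-cycle or a double transposition.
Since $n\ge4$, we can write it as $ab$, with $a$ a $4$-cycle and $b$ a
transposition; then $ab\pi^{-1}=\tau\pi^{-1}\tau$.

The group $K=(\s_X\times\s_Y)\cap\am$ is normalized by $\sigma$. Set
\[
H=K\langle\sigma\rangle,\qquad s=b\sigma^{-1}a,\qquad
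t=\sigma s=(\sigma b\sigma^{-1})\,a\in K .
\]
We check the hypotheses of Proposition \ref{prop:product} (a), with
$r=\sigma$.
\begin{itemize}
\item The permutation $s$ interchanges $X$ and $Y$ and agrees with
$\sigma^{-1}$ elsewhere. Also $s^2|_X=b\pi^{-1}a$ has the type of $\pi$.
So $s$ has the type of $\sigma$. As $\sigma_e\neq e$, the two are
conjugate and real in $G$.
\item The element $t$ is inverted by the product of a transposition of
$X$ and a transposition of $Y$. So it is real in $H$.
\item On $Y$, the permutations $t^2$ and $\sigma t^2\sigma^{-1}$ act as
$\sigma b^2\sigma^{-1}$ and $\sigma a^2\sigma^{-1}$. So $t^2$ does not
commute with $\sigma$.
\item Let $K_0=\A_X\times\A_Y$. The group $H/K_0$ is abelian, being
generated by the image of $\sigma$ and a normal subgroup of order $2$.
If $s$ and $\sigma$ were conjugate in $H$, we would have
$t\in\sigma^2K_0$. Restricting to $X$ would give $\sgn a=\sgn\pi$,
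against \eqref{eq:ab}. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{th:am}}
Suppose that $0\ne V\in\yd{\am}$ and $\dim\toba(V)<\infty$. Let
$\sigma\in\supp V$. We exclude the three possibilities for $\sigma_e$.
The powers in Step \ref{step:odd} come from \cite[Th. 2.3]{AF}, and the
subgroup in Step \ref{step:inv} from \cite[\S4.3]{AFGV}.

\begin{step}\label{step:odd}
The case $\sigma_e=e$.
\end{step}

The order $N$ of $\sigma$ is odd, so $\sigma$ is not real in $\am$, by
Lemma \ref{lem:real}. If $N\le3$, then $\sigma$ has two fixed points or
two $3$-cycles, because $m\ge5$. Interchanging them gives an odd
permutation that commutes with $\sigma$, which is impossible. Hence
$N>3$. The class of $\sigma$ in $\sm$ contains $\sigma^2$, and it is the
union of the classes of $\sigma$ and $\sigma^{-1}$ in $\am$. Thus
$\sigma$ is conjugate in $\am$ to $\sigma^2$ or to $\sigma^{-2}$,
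contrary to Lemma \ref{lem:odd}.

\begin{step}\label{step:inv}
The case where $\sigma_e$ has order $2$.
\end{step}

Group the transpositions of $\sigma_e$ in pairs, and let $\A_4$ act
simultaneously on the resulting sets of four points. This gives a copy
of $\A_4$ in $\am$ that contains $\sigma_e$ and commutes with
$\sigma_o$. Let $g$ be an element of order $3$ in it. The elements
$\sigma_i=g^i\sigma g^{-i}$, $i\in\Z/3$, are distinct and generate an
abelian group $E$, normalized by $g$. Moreover,
$\sigma_1\sigma_2=\sigma_e\sigma_o^2$.

Let $x\in V_\sigma$ be an eigenvector for $E$, with character $\chi$. By
Lemma \ref{lem:real}, $\chi(\sigma)=-1$. Since $\sigma_o$ has odd order,
$\chi(\sigma_o)=1$ and $\chi(\sigma_e)=-1$. The vectors
$x_i=g^ix\in V_{\sigma_i}$ span one-dimensional $E$-subobjects, with
$q_{ij}=\chi(\sigma_{i-j})$. So $q_{ii}=-1$, and
$q_{ij}q_{ji}=\chi(\sigma_1\sigma_2)=-1$ for $i\ne j$. This contradicts
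Lemma \ref{lem:triangle}.

\begin{step}
The case $\sigma_e^2\ne e$.
\end{step}

Here $\pi\ne e$. Since $\sigma$ is even, $\pi$ has at least two cycles.
So either $n\ge4$, or $n=3$ and $\pi$ is a transposition. This
contradicts Lemma \ref{lem:even} (a) or (b). \qed

\subsection{Proof of Theorem \ref{th:sm}}
\setcounter{step}{0}
Let $V=M(\Oc,\rho)$ with $\dim\toba(V)<\infty$. By Lemma \ref{lem:real},
$\rho(\sigma)=-1$. By Theorem \ref{th:am}, $\sigma$ is odd. By Lemma
\ref{lem:even}, the cycles of even length of $\sigma$ then form one of
the types $(2)$, $(4)$, $(6)$, $(2^3)$.

Let $I$ be a $\sigma$-stable set of points, which we relabel freely.
Write $\sigma=\beta\delta$, where $\beta\in\s_I$ and $\delta$ fixes $I$
pointwise. Suppose that a subgroup $K$ of $\s_I$ contains $\beta$ and an
element $\beta'$ of the same type, that $t=\beta\beta'$ is real in $K$,
and that $t^2$ does not commute with $\beta$. By Proposition
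\ref{prop:product} (a), $r=\sigma$ and $s=\beta'\delta^{-1}$ must be
conjugate in $H=K\times\langle\delta\rangle$. That is,
\begin{equation}\label{eq:star}
\delta^2=e,\quad\text{and $\beta'$ is conjugate to $\beta$ in $K$.}
\end{equation}
Unless otherwise stated, we take $\beta'=h\beta^{-1}h^{-1}$ with
$h=(1\,2\,3)$. The subgroups in the first step have counterparts in
\cite[\S4.2]{AFGV}.

\begin{step}\label{step:types}
The type of $\beta$ is not $(k)$ with $k\ge5$ odd, nor $(6)$, $(1,4)$ or
$(1,2^3)$.
\end{step}

For $\beta=(1\,2\cdots k)$ take $K=\A_k$. Both $h=(1\,2\,3)$ and
$h=(1\,2)$ give a $3$-cycle $t$, which is real in $K$ and whose square
does not commute with $\beta$. The two elements $\beta'$ lie in
different classes of $\A_k$, so one of them violates \eqref{eq:star}.

For $\beta=(1\,4\,2\,5\,3\,6)$ we get $t=(1\,3\,2)(4\,5\,6)$ and
$\beta t\beta^{-1}=t^{-1}$. For the type $(1,4)$, take $I=\F_5$,
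$\beta(x)=2x$ and $h(x)=x+1$; then $t=h$ and $\beta t\beta^{-1}=t^2$. In
both cases $t$ is real in $K=\langle t,\beta\rangle$, and $t^2$ does not
commute with $\beta$. As $\beta^2\notin\langle t\rangle$, the elements
$\beta$ and $\beta'=\beta^{-1}t$ have different images in the cyclic
group $K/\langle t\rangle$. This violates \eqref{eq:star}.

For $\beta=(1\,2)(3\,4)(5\,6)\in\s_7$, take
$\beta'=(1\,3)(2\,4)(5\,7)$ and $K=\langle\beta,\beta'\rangle$. Then $t$
has order $6$ and is inverted by $\beta$. The action of $K$ on
$\{1,2,3,4\}$ has abelian image and distinguishes $\beta$ from $\beta'$.
This again violates \eqref{eq:star}.

\begin{step}\label{step:list}
The type of $\sigma$ is $(1^{m-2},2)$, $(2,3)$ or $(2^3)$.
\end{step}

If $\sigma_o=e$, this follows from Step \ref{step:types}, since $m\ge5$.
Otherwise $\sigma_o$ is a non-trivial product of disjoint $3$-cycles, by
the same step. Unless $\sigma$ has type $(2,3)$, we can choose $I$ so
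that $\delta$ has a $3$-cycle and $\beta$ is one of the following:
\[
\begin{array}{c|cccc}
\beta&(1\,2)(3)&(1\,4)(2\,5)(3\,6)&(1\,2\,3\,4)&(1\,4)(2\,3\,5)\\ \hline
t&(1\,2\,3)&(1\,3\,2)(4\,5\,6)&(1\,4\,2)&(1\,5\,4\,3\,2)
\end{array}
\]
In each case $t$ has odd order and does not commute with $\beta$, so
neither does $t^2$. Taking $K=\s_I$ in \eqref{eq:star} gives
$\delta^2=e$, a contradiction.

\begin{step}
The degree of $\rho$ is $1$.
\end{step}

For the type $(2,3)$ the centralizer is abelian. For the other two
types, the first two columns in Step \ref{step:list} give an element $t$
of order $3$ inverted by $\sigma$. Thus
$H=\langle\sigma,t\rangle\simeq\s_3$. Suppose that $v,w\in V_\sigma$ are
linearly independent. Since $\sigma$ acts on $V_\sigma$ by $-1$, the
spans $U$ of $v,tv,t^2v$ and $W$ of $w,tw,t^2w$ are $H$-subobjects with
$U\cap W=0$. Each is supported on the three involutions of $H$.
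Proposition \ref{prop:product} (b), with $r=\sigma$ and $s=\sigma t$,
gives $\dim\toba(V)=\infty$, a contradiction. \qed

\end{document}
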